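\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Stable Limits in Fluctuation Analysis: Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine when the number of mutants in a Luria-Delbr\"uck experiment obeys a limit law as the expected number $m$ of mutations grows. Mutant clones are supercritical Bellman-Harris processes with non-lattice life-times, and the offspring number $N$ need only have a finite mean. For a neutral mutation, we give a necessary and sufficient condition in terms of an explicit linear differential equation. The limit is then stable with index 1, but there are offspring laws for which no norming works. The scale is linear in $m$ iff $\ex(N;N>x)\log x$ has a finite limit. The norming and centering of Angerer's theorem are correct iff $\ex(N\log^2N)<\infty$, and in this case we calculate the centering constant. We also obtain necessary and sufficient conditions for advantageous and deleterious mutations.
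\end{abstract}

\section{Introduction}
Since the work of Luria and Delbr\"uck \cite{ld}, mutation rates have been measured by growing parallel cultures of cells and counting the mutants in each. The counts fluctuate wildly, because an early mutation founds a very large clone. When there are many mutations per culture, one therefore expects a stable law to take the place of the normal one. For cells that divide and die at constant rates, this is well understood. M\"ohle \cite{mo} proved convergence to a stable law with index 1 in the neutral model of Lea and Coulson \cite{lc}. Mandelbrot \cite{ma}, Durrett and Moseley \cite{dm}, Kessler and Levine \cite{kl}, and Keller and Antal \cite{ka} found the limits for mutants with a growth rate of their own.

Real cells do not have exponential life-times. Ycart \cite{y} has studied what this does to the usual estimates, but the closest predecessor of the present paper is Angerer's theorem \cite[Theorem 1]{a}. It gives a stable limit with index 1 for neutral Bellman-Harris clones, under a regular variation hypothesis on the offspring law. The centering contains a constant $\delta$ which is not identified there, and the non-neutral case is left for later work.

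One might hope that the hypothesis can simply be dropped, as the $X\log X$ condition can be dropped from the theory of supercritical growth by a change of norming \cite{c,sch}. We shall see that this is true for advantageous mutations and false for neutral ones. We find the exact condition for a limit to exist, whatever the ratio of the growth rates. In the neutral case we also find the exact conditions for a linear scale and for Angerer's normalization, together with the value of $\delta$. In particular, the hypothesis of \cite{a}, which is stated there to be necessary as well as sufficient, is not necessary.

\section{The Luria-Delbr\"uck Distribution}
Let $Z_t$ be the size at time $t$ of a Bellman-Harris process started from one newborn mutant. Life-times have distribution function $G$, and the offspring number $N$ has probability generating function (PGF) $f$. Our only standing assumptions are
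\[
G(0)=0,\qquad G\text{ is non-lattice},\qquad 1<\mu:=\ex N<\infty .
\]
Write $F_t(s):=\ex s^{Z_t}$, $M_t:=\ex Z_t$ and $\hat G(z):=\int e^{-zt}dG(t)$. Let $q$ be the extinction probability, and let $\lambda$ be the Malthusian parameter, $\mu\hat G(\lambda)=1$.

The non-mutant cells enter only through their growth rate $\beta>0$. Let $T$ be exponential with rate $\beta$ and independent of everything else. A typical clone has size $Y:=Z_T$, and the number $r_m$ of mutants has PGF
\begin{equation}
\ex s^{r_m}=\exp\big(m(g(s)-1)\big),\qquad g(s):=\beta\int_0^\infty e^{-\beta t}F_t(s)\,dt. \label{ld}
\end{equation}
This is the model of \cite{a}; for derivations, see \cite{hy,y}. We put $\alpha:=\beta/\lambda$, so that the mutation is neutral if $\alpha=1$. We call $a_m>0$ a {\it scale} if, for suitable $b_m$, the variable $(r_m-b_m)/a_m$ has a non-degenerate limit in distribution as $m\to\infty$.

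Set
\[
\nu_i:=\mu\int_0^\infty t^ie^{-\lambda t}dG(t),\qquad n_1:=\frac{\mu-1}{\lambda\mu\nu_1},\qquad \phi(u):=1-f(1-u).
\]
We use the following classical facts \cite[Chapter IV]{an}. One has $M_t\sim n_1e^{\lambda t}$, and $Z_t/M_t$ converges in distribution to a variable $W$. If $\ex(N\log N)=\infty$, then $W=0$. Otherwise $\ex W=1$. The function $\Phi(x):=1-\ex e^{-xW}$ satisfies
\begin{equation}
\Phi(x)=\int_0^\infty\phi\big(\Phi(xe^{-\lambda t})\big)\,dG(t). \label{fe}
\end{equation}

The function $h(u):=\phi(u)/u$ decreases from $h(0)=\mu$ to $h(1-q)=1$. Put $u_*:=(1-q)/2$ and $y_*:=-\log u_*$. For $0<u\le u_*$, define $\ell(u)\in(0,\lambda)$ by
\[
h(u)\,\hat G(\ell(u))=1 .
\]
Thus $\ell(u)$ is the growth rate that remains when families much larger than $1/u$ are discounted. For $y\ge y_*$ let
\[
\kappa(y):=\frac{\lambda}{\ell(e^{-y})}-1,\qquad A(y):=\int_{y_*}^y\kappa(z)\,dz,\qquad \Lambda(y):=n_1\int_{y_*}^ye^{A(z)-A(y)}dz .
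\]
Then $\kappa$ decreases to zero, and
\begin{equation}
\Lambda'+\kappa\Lambda=n_1. \label{ode}
\end{equation}
Finally, put $\vt(y):=e^y\big(1-g(1-e^{-y})\big)$. Let $\xi$ be the stable variable with $\ex e^{-\theta\xi}=\theta^\theta$ for $\theta>0$; its characteristic function is $(-i\theta)^{-i\theta}$. Our main result is

\begin{theorem}\label{main}
Let the mutation be neutral.
\begin{itemize}
\item[(a)] A scale exists iff
\begin{equation}
\Lambda''(y)/\Lambda'(y)\to0\qquad(y\to\infty). \tag{$\ast$}
\end{equation}
In this case $\pr(Y>x)\sim\Lambda'(\log x)/x$, and $(r_m-b_m)/a_m\to\xi$ in distribution if $a_m\to\infty$, $a_m\sim m\Lambda'(\log a_m)$ and $b_m=m\vt(\log a_m)$.
\item[(b)] $m$ is a scale iff $c_N:=\lim_{x\to\infty}\ex(N;N>x)\log x$ exists and is finite. One may then take $a_m=nm$ in (a), where
\[
\frac1n=\frac1{n_1}+\frac{c_N}{\mu-1}.
\]
\item[(c)] There is a real $\delta$ such that
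\[
\frac{r_m}{n_1m}-\log(n_1m)-\frac{\delta}{n_1}\to\xi
\]
in distribution iff $\ex(N\log^2N)<\infty$. In this case, with $\gamma_E$ denoting Euler's constant,
\begin{equation}
\delta=\frac1\mu+n_1\left(\frac{\lambda\nu_2}{2\nu_1}-\gamma_E-\log n_1-\ex(W\log W)\right). \label{delta}
\end{equation}
\end{itemize}
\end{theorem}

The remaining values of $\alpha$ are covered by

\begin{theorem}\label{sel}
Let $\alpha\neq1$.
\begin{itemize}
\item[(a)] If $\alpha<1$, a scale always exists, and the limit is stable with index $\alpha$.
\item[(b)] If $\alpha>1$, a scale exists iff the product $NM_T$ (with $N$ and $T$ independent) is in the domain of attraction of a stable law. The limit is then stable with the same index.
\item[(c)] For $\alpha<1$, $m^{1/\alpha}$ is a scale iff $\ex(N\log N)<\infty$. For $1<\alpha<2$, it is a scale iff $\ex N^\alpha<\infty$. In both cases $\pr(Y>x)\sim n_1^\alpha\,\ex(W^\alpha)\,x^{-\alpha}$.
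\end{itemize}
\end{theorem}

Theorem \ref{sel} is proved in Section \ref{ssel}. We prepare the proof of Theorem \ref{main} with two elementary lemmas. Throughout, $C$ is a positive constant depending only on $f$, $G$ and $\beta$, with further dependence shown by a subscript, and $\asymp$ means that the ratio is bounded above and below by such constants. Put
\begin{align*}
\chi(u)&:=\phi(u)-u\phi'(u)=\int_0^uxf''(1-x)\,dx,\\
\psi(u)&:=\mu u-\phi(u)=\int_0^u(u-x)f''(1-x)\,dx,
\end{align*}
and $\eta(u):=\psi(u)/u=\mu-h(u)$. Since $f''(1-x)$ is non-increasing, we have $\chi\le\psi$. For the same reason, multiplying the argument of $\chi$ or $\psi$ by $x\ge1$ multiplies the value by a factor between $1$ and $x^2$. We use this without further comment.

\begin{lemma}\label{elem}
\begin{itemize}
\item[(i)] As $y\to\infty$,
\[
\kappa(y)\sim\frac{n_1}{\mu-1}\,\eta(e^{-y}),\qquad -\kappa'(y)\sim\frac{n_1}{\mu-1}\,e^y\chi(e^{-y}),
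\]
and both relations hold with $\asymp$ on $[y_*,\infty)$.
\item[(ii)] For $i=1,2$, one has $\int^\infty y^{i-1}\kappa(y)\,dy<\infty$ iff $\ex(N\log^iN)<\infty$. Moreover, $y\kappa(y)$ has a finite limit iff $c_N$ exists and is finite, and the limit is then $n_1c_N/(\mu-1)$.
\item[(iii)] Let $S:=-\kappa'\Lambda$. Then $\Lambda''=S-\kappa\Lambda'$, and
\begin{equation}
e^{A(y)}\Lambda'(y)=n_1+\int_{y_*}^ye^{A(z)}S(z)\,dz=n_1+n_1\int_{y_*}^ye^{A(z)}\big(\kappa(z)-\kappa(y)\big)dz. \label{lp}
\end{equation}
We have $0<\Lambda'\le n_1$ and $\Lambda\to\infty$. For large $y$ and $|s|\le1$, we have $S(y)\le C\Lambda'(y)$, $S(y+s)\asymp S(y)$ and $\Lambda'(y+s)\asymp\Lambda'(y)$.
\end{itemize}
\end{lemma}
{\it Proof}. (i) $\kappa(y)$ is a smooth function of $h(e^{-y})\in[h(u_*),\mu]$ with strictly negative derivative. At $\mu$ this function vanishes and has derivative $-1/(\lambda\mu\nu_1)=-n_1/(\mu-1)$. Also, $-uh'(u)=\chi(u)/u$.

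(ii) $\eta(u)$ is the expectation of $N-(1-(1-u)^N)/u$, which lies between $(N-1/u)^+$ and $\min(N,N^2u)$. Hence, for $0<\zeta<1$,
\begin{equation}
(1-u^\zeta)\,\ex(N;N>u^{-1-\zeta})\le\eta(u)\le\ex(N;N>u^{-1+\zeta})+\mu u^\zeta. \label{eta}
\end{equation}
Both claims follow from this and (i).

(iii) The identities follow from \eqref{ode}, and they give $0<\Lambda'\le n_1$. If $\Lambda$ were bounded, \eqref{ode} would give $\Lambda'\to n_1$, which is absurd. So $\Lambda\to\infty$ and $\Lambda(y+s)\sim\Lambda(y)$, and (i) yields $S(y+s)\asymp S(y)$. Restricting the first integral in \eqref{lp} to $[y-1,y]$ gives $S\le C\Lambda'$. Therefore $|\Lambda''|\le C\Lambda'$, which implies the last claim. \eop

By Lemma \ref{elem}, condition $(\ast)$ is equivalent to $S=o(\Lambda')$.

Now mark each cell independently with probability $\ve$. The probability that a typical clone contains at least two marked cells is
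\[
\Pi(\ve):=1-g(1-\ve)-\ve g'(1-\ve)=\int_0^\ve xg''(1-x)\,dx,
\]
and $\vt'(y)=e^y\Pi(e^{-y})$. For a random variable $X\ge0$ we also write
\[
\Pi_X(\ve):=\ex\big(1-(1+\ve X)e^{-\ve X}\big)=\int_0^\ve x\,\ex(X^2e^{-xX})\,dx .
\]

\begin{lemma}\label{attr}
A scale exists iff $\Pi$ varies regularly at $0$ with an index $\gamma\in(0,2]$. The limit is then stable with index $\gamma$, and $a_m$ is a scale iff $m\Pi(1/a_m)$ has a finite positive limit. If $\gamma<2$, then $\Pi(1/x)\sim\Gamma(2-\gamma)\pr(Y>x)$. If $\gamma=1$, $m\Pi(1/a_m)\to1$ and $b_m=m\vt(\log a_m)$, then $(r_m-b_m)/a_m\to\xi$.

Likewise, a non-constant $X\geq0$ is attracted to a stable law with index $\gamma$ iff $\Pi_X$ varies regularly at $0$ with index $\gamma$.
\end{lemma}
{\it Proof}. The classical criterion, for sums as well as for compound Poisson sums, is that $\ex(Y^2;Y\le x)$ vary regularly with index $2-\gamma$. The scales are then those for which $ma_m^{-2}\ex(Y^2;Y\le a_m)$ has a finite positive limit \cite[XVII.5]{fe}. Karamata's Tauberian theorem translates this into regular variation of $g''(1-x)$, and the monotone density theorem into that of $\Pi$ \cite[\S1.7]{bgt}. The same applies to $X$.

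It remains to identify the limit for $\gamma=1$. In this case $\vt'(\log x)$ and $\vt(\log x)$ vary slowly. With $a=a_m$ and $\ve=1-e^{-\theta/a}$,
\[
\log\ex e^{-\theta(r_m-b_m)/a}=\frac{\theta m}{a}\Big(\vt(\log a)-\vt(-\log\ve)\Big)+O\Big(\frac{m\vt(\log a)}{a^2}\Big).
\]
Since $m\vt'(\log a)\sim a$, this tends to $\theta\log\theta$. The continuity theorem concludes the proof. \eop

The real work lies in the next two lemmas, which are proved in Sections \ref{sgen} and \ref{scen}.

\begin{lemma}\label{key}
Let $\alpha=1$. Then $\vt'(y)\asymp\Lambda'(y)$ for large $y$. For every $\zeta>0$ there is a $C_\zeta$ such that, for all sufficiently large $y$,
\[
|\vt'(y)-\Lambda'(y)|\le\zeta\Lambda'(y)+C_\zeta S(y).
\]
\end{lemma}

\begin{lemma}\label{cen}
Let $\alpha=1$. If $\ex(N\log^2N)<\infty$, then $\vt(y)-n_1y$ tends to the finite number \eqref{delta}. Otherwise it tends to $-\infty$.
\end{lemma}

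\noindent{\it Proof of Theorem \ref{main}}. (a) If $(\ast)$ holds, then $\Lambda'(\log x)$ varies slowly, and $\vt'\sim\Lambda'$ by Lemma \ref{key}. Lemma \ref{attr} gives all the assertions.

Conversely, suppose that a scale exists. Then $\vt'(\log x)$ varies regularly with index $1-\gamma$. By Lemmas \ref{elem} and \ref{key}, $\vt'$ is bounded and not integrable at infinity, so $\gamma=1$. Thus $\vt'(y+s)\sim\vt'(y)$ locally uniformly in $s$.

Fix $\zeta>0$ and $L>1$. For large $y$ we have $\Lambda'\le C\vt'(y)$ throughout $[y-L,y+1+L]$, with $C$ independent of $L$. Hence the integral of $S=\Lambda''+\kappa\Lambda'$ over this interval is at most $C\vt'(y)$ for large $y$. So there are points $y_1\in[y-L,y]$ and $y_2\in[y+1,y+1+L]$ with $S(y_i)\le C\vt'(y)/L$. Applying Lemma \ref{key} at these two points, we obtain
\[
S(y)\le C\int_{y_1}^{y_2}S=C\big(\Lambda'(y_2)-\Lambda'(y_1)\big)+o(\vt'(y))\le C\Big(\zeta+\frac{C_\zeta}{L}+o(1)\Big)\vt'(y).
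\]
Let $y\to\infty$, then $L\to\infty$, then $\zeta\to0$. This gives $S=o(\Lambda')$.

(b) By (a) and Lemma \ref{attr}, $m$ is a scale iff $(\ast)$ holds and $\Lambda'$ has a limit $n>0$. The second condition implies the first, since it gives $S(y)\le C\int_y^{y+1}(\Lambda''+\kappa\Lambda')\to0$. If $\Lambda'\to n>0$, then $\Lambda\sim ny$, and \eqref{ode} gives $y\kappa(y)\to n_1/n-1$. Conversely, if $y\kappa(y)\to k<\infty$, then $e^{A(y)}$ varies regularly with index $k$. Karamata's theorem gives $\Lambda\sim n_1y/(1+k)$, and \eqref{ode} gives $\Lambda'\to n_1/(1+k)$. Now use Lemma \ref{elem}(ii).

(c) By (a), (b) and the convergence of types theorem, the stated convergence holds iff $c_N=0$ and $\vt(y)-n_1y\to\delta$. Since $\ex(N\log^2N)<\infty$ implies $c_N=0$, the claim follows from Lemma \ref{cen}. \eop

\section{Markov Branching, and Three Examples}
The Markov case explains where \eqref{ode} comes from. Let $G(t)=1-e^{-\varrho t}$ and $\alpha=1$. Then $\lambda=\varrho(\mu-1)$, $\ell(u)=\varrho(h(u)-1)$ and $n_1=1$. As in \cite[Section 4.1]{a}, the forward equation and an integration by parts give
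\[
g(s)=s+\frac{f(s)-s}{\mu-1}\,g'(s).
\]
In our notation this reads $\vt'+\kappa\vt=1+\kappa$, so that
\[
\vt=1+\Lambda+\mathrm{const}\cdot e^{-A}.
\]
For general life-times we have no such identity, and Lemma \ref{key} takes its place.

The following examples concern neutral mutations and hold for every non-lattice $G$. Put $k_i:=2^{2^i}$ for $i\ge1$.

\medskip\noindent{\it Example 1: no limit law.} Let $\pr(N=k_i)=2^{-i}/k_i$, and put the remaining mass at 2. Then $2<\mu<\infty$ and $\ex(N;N>x)\le C/\log x$. By \eqref{eta}, $\kappa(y)\le C/y$, and so $\Lambda(y)\ge y/C$ for large $y$. At $y=\log k_i$ we have $e^y\chi(e^{-y})\ge2^{-i}/C\ge1/(Cy)$. Thus $S(\log k_i)$ stays away from zero, whereas $\Lambda'\le n_1$. Condition $(\ast)$ fails, and no norming of $r_m$ has a non-degenerate limit.

\medskip\noindent{\it Example 2: four regimes.} Let $\pr(N>x)\sim c\,x^{-1}(\log x)^{-1-\omega}$ with $c,\omega>0$. Then $\ex(N;N>x)\sim(c/\omega)(\log x)^{-\omega}$.
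\begin{itemize}
\item For $\omega>2$, Theorem \ref{main}(c) applies.
\item For $1<\omega\le2$, one still has $a_m=n_1m$, but the centering in (c) is wrong.
\item For $\omega=1$, one has $a_m=nm$ with $1/n=1/n_1+c/(\mu-1)$.
\item For $\omega<1$, Lemma \ref{elem}(i) gives $\kappa\sim n_1cy^{-\omega}/((\mu-1)\omega)$ and $-\kappa'\sim\omega\kappa/y$. L'H\^opital's rule gives $\Lambda\sim n_1/\kappa$ and, by \eqref{lp}, $\Lambda'\sim S/\kappa$. So $(\ast)$ holds, and
\[
a_m\sim\frac{(\mu-1)\omega^2}{c}\,m(\log m)^{\omega-1}.
\]
The life-time distribution has disappeared from the scale.
\end{itemize}

\noindent{\it Example 3: regular variation is not needed.} The hypothesis $(\star)$ of \cite{a} is that $\eta(u)=u^a|\log u|^{-b}\mathcal L(|\log u|)$ with $\mathcal L$ slowly varying, subject to restrictions which make $y\,\eta(e^{-y})$ integrable. It therefore implies $\ex(N\log^2N)<\infty$. Now let $\pr(N=k_i)=k_i^{-3/2}$, with the remaining mass at 2. Theorem \ref{main}(c) applies. However, $\eta(u)\asymp\ex(N\min(Nu,1))$ is of order $u^{1/2}$ at $u=1/k_i$, and of order $u^{2/3}$ at $u=k_i^{-3/2}$. So $(\star)$ fails.

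\section{The General Case}\label{sgen}
Until further notice, $\alpha$ is arbitrary. Let $u(t):=1-F_t(1-\ve)$ be the probability that a clone of age $t$ contains a marked cell. Let $u_2(t):=u(t)-\ve\,\partial_\ve u(t)$ be the probability that it contains at least two. Then $\Pi(\ve)=\ex u_2(T)$. The Bellman-Harris equation and its derivative in $\ve$ give
\begin{align}
u(t)&=\ve(1-G(t))+\int_{(0,t]}\phi(u(t-r))\,dG(r), \label{u}\\
u_2(t)&=\int_{(0,t]}\big(\chi(u)+\phi'(u)u_2\big)(t-r)\,dG(r). \label{u2}
\end{align}

We compare $u$ with the solution $w$ of
\[
w'=\ell(w)\,w,\qquad w(0)=n_1\ve ,
\]
on $(-\infty,\sigma]$, where $\sigma=\sigma(\ve)$ is defined by $w(\sigma)=u_*$. The growth rate of $w$ lies between $\ell_*:=\ell(u_*)>0$ and $\lambda$. Put $z_t:=-\log w(t)$, so that $z_0=-\log(n_1\ve)$ and $z_\sigma=y_*$. Then $\lambda\,dt=-(1+\kappa(z_t))\,dz_t$, whence
\begin{equation}
w(t)=n_1\ve\,e^{\lambda t}e^{A(z_t)-A(z_0)},\qquad \lambda\sigma=z_0-y_*+A(z_0). \label{w}
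\end{equation}

\begin{lemma}\label{wkb}
For small $\ve$, one has $u\asymp w$ on $[0,\sigma]$. Moreover,
\[
\lim_{K\to\infty}\ \limsup_{\ve\to0}\ \sup_{K\le t\le\sigma-K}\left|\frac{u(t)}{w(t)}-1\right|=0 .
\]
\end{lemma}
The proof is in the appendix. The lemma is in effect a description of the Seneta constants; for an earlier one, under a strong non-lattice assumption, see \cite{as}.

In the neutral case $\Lambda'$ may be very much smaller than $\Lambda$, so that an estimate for $u$ alone is not enough. We therefore estimate $p:=u_2/u$ directly. Put
\[
J(t):=\kappa(z_t)-\kappa(z_0),\qquad j(t):=J'(t).
\]
By Lemma \ref{elem}(i), $j\asymp\chi(w)/w$, and the ratio of $\mu\nu_1j$ to $\chi(w)/w$ tends to 1 as $\sigma-t\to\infty$. Note that $\log(\chi(w)/w)$ is Lipschitz in $t$ with constant $\lambda$.

\begin{lemma}\label{pl}
For small $\ve$ and $0\le t\le\sigma$,
\begin{equation}
p(t)\le C\big(J(t)+j(0)\big)\le C\kappa(z_t). \label{pup}
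\end{equation}
Given $\zeta>0$ and any sufficiently large $K$, there is a $C_K$ such that, for small $\ve$,
\begin{align}
|p(t)-J(t)|&\le\zeta J(t)+C_K\big(j(0)+j(t)\big) &&(0\le t\le\sigma-K), \label{psharp}\\
p(t)&\ge j(0)/C_K &&(2K\le t\le\sigma-K). \label{plow}
\end{align}
\end{lemma}
{\it Proof}. Let $k(t):=\chi(u(t))/\phi(u(t))$. Since $u\phi'(u)=(1-k)\phi(u)$, Equation \eqref{u2} becomes
\[
p(t)=\int_{(0,t]}\big(p+k(1-p)\big)(t-r)\,P_t(dr),\qquad P_t(dr):=\frac{\phi(u(t-r))}{u(t)}\,dG(r).
\]
By \eqref{u}, $P_t$ has total mass $\|P_t\|=1-\ve(1-G(t))/u(t)$. Consider the Markov chain which jumps from $t$ to $t-r$ according to $P_t$, and dies with the remaining probability. Let $U_t(B)$ be the expected number of its visits to $B$ when started from $t$, not counting the start. For $t\le\sigma$, Lemma \ref{wkb} gives
\begin{equation}
P_t(dr)\le Ce^{-\ell_*r}dG(r),\qquad 1-\|P_t\|\le Ce^{-\ell_*t}. \label{P}
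\end{equation}
As $G(0)=0$, there is a $d>0$ with $P_t((0,d])\le1/2$ for all these $t$ and all small $\ve$. So the chain dies after finitely many steps, and its number of visits to an interval of given length has a geometric tail, uniformly in the interval and in $\ve$. Iterating the equation for $p$, we find
\begin{equation}
p(t)=\int k(1-p)\,dU_t. \label{green}
\end{equation}
Lemma \ref{wkb} gives $k\asymp j$ on $[0,\sigma]$. Covering $[0,t]$ by unit intervals, we obtain the first bound in \eqref{pup}. The second follows from $\chi\le\psi$, which gives $j(0)\le C\kappa(z_0)$.

Next we claim that, given $x,\zeta\in(0,1)$, for large $K$ and small $\ve$,
\begin{equation}
\left|\frac{\nu_1}{x}\,U_t((s,s+x])-1\right|\le\zeta\qquad(K\le s\le t-K,\ \ t\le\sigma-K). \label{bl}
\end{equation}
Let $G_\lambda(dr):=\mu e^{-\lambda r}dG(r)$, a non-lattice probability law with mean $\nu_1$. Consider the random walk whose downward steps have this law. By Blackwell's theorem \cite[XI.1]{fe}, its expected number of visits to $(s,s+x]$ is close to $x/\nu_1$, uniformly over starting points above $s+L$, once $L$ is large.

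Let $K>2L$. By \eqref{P} and the bound on $U_t$, our chain first enters $[0,s+2L]$ at a point above $s+L$, except with probability $Ce^{-\ell_*L}$. Now fix $L$. By Lemma \ref{wkb} and \eqref{P}, $P_{t'}$ tends to $G_\lambda$ in total variation as $\ve\to0$ and then $K\to\infty$, uniformly for $t'\in[s,s+2L]$. The number of steps spent in this interval has a uniformly geometric tail, both for the chain and for the walk. So their expected numbers of visits to $(s,s+x]$, from a common starting point in the interval, differ by an amount that tends to zero. The strong Markov property now gives \eqref{bl}.

Take $x=\zeta$, with $\zeta$ small. For large $K$ and small $\ve$, \eqref{pup} and Lemma \ref{wkb} show that $k(1-p)$ agrees with $\nu_1j$ on $[K,\sigma-K]$ up to a factor $1\pm\zeta$. Also, $j$ changes there by at most a factor $1\pm C\zeta$ over an interval of length $x$. Cut $[K,t-K]$ into such intervals, leaving a shorter remainder. By \eqref{bl}, their contribution to \eqref{green} agrees with their contribution to $J(t)=\int_0^tj$ up to a factor $1\pm C\zeta$. The rest of $[0,t]$ lies within distance $K+1$ of $0$ or $t$, and contributes at most $C_K(j(0)+j(t))$ to either integral. As $\zeta$ is arbitrary, this proves \eqref{psharp}. Keeping only the interval $(K,K+x]$ in \eqref{green} proves \eqref{plow}. \eop

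We record two formulas for later use. With $x=n_1\ve e^{\lambda t}$,
\begin{equation}
\Pi(\ve)=(n_1\ve)^\alpha\,\alpha\int_{n_1\ve}^\infty u_2(t)\,\frac{dx}{x^{\alpha+1}}, \label{px}
\end{equation}
and $u_2(t)\to\Pi_W(x)$ as $\ve\to0$ with $x$ fixed. For $\alpha<2$ and any $X\ge0$,
\begin{equation}
\alpha\int_0^\infty\Pi_X(x)\,\frac{dx}{x^{\alpha+1}}=\Gamma(2-\alpha)\,\ex X^\alpha. \label{mel}
\end{equation}

\medskip\noindent{\it Proof of Lemma \ref{key}}. Now $\alpha=1$ and $\ve=e^{-y}$.

Suppose first that $\ex(N\log N)<\infty$. Then $\kappa$ is monotone and integrable, so $y\kappa(y)\to0$, and $\Lambda'\to n_1$ by \eqref{ode}. For $t\le\sigma$ we have $w(t)\le x$, so that $u_2=up\le Cx\,\eta(x\wedge1)$ by Lemma \ref{wkb} and \eqref{pup}. For $t>\sigma$ we have $x\ge u_*$ and $u_2\le1$. Since $\int_0^1\eta(x)\,dx/x<\infty$, dominated convergence applies in \eqref{px}. By \eqref{mel}, $\vt'(y)\to n_1\ex W=n_1$, and the lemma holds.

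Suppose now that $\ex(N\log N)=\infty$, so that $A\to\infty$. Monotone convergence in \eqref{lp} gives
\begin{equation}
e^{A(y)}\Lambda'(y)\to\infty. \label{inf}
\end{equation}
We have $\vt'(y)=\ve^{-1}\lambda\int_0^\infty e^{-\lambda t}u(t)p(t)\,dt$. Introduce the measure $V(dt):=\ve^{-1}\lambda e^{-\lambda t}w(t)\,dt$ on $[0,\sigma]$. By \eqref{w}, its density is at most $\lambda n_1$, and in the variable $z=z_t$ it is
\[
n_1e^{A(z)-A(z_0)}(1+\kappa(z))\,dz,\qquad y_*\le z\le z_0 .
\]
Thus its total mass is $\asymp\Lambda(z_0)$, and
\begin{equation}
\begin{gathered}
j(0)\,V([0,\sigma])\asymp S(z_0),\qquad \int J\,dV\sim\Lambda'(z_0),\\
\int j\,dV\le Ce^{-A(z_0)}\int_{y_*}^{z_0}e^{A}|\kappa'|=o(\Lambda'(z_0)).
\end{gathered}\label{three}
\end{equation}
The second and third relations come from the two forms of \eqref{lp}. By \eqref{inf}, any bounded range of $z$ is negligible there, and outside such a range $\kappa$ is small and $\Lambda$ is large.

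Fix $\zeta$ and a large $K$. The times $t>\sigma-K$ contribute at most $C_Ke^{-A(z_0)}=o(\Lambda'(z_0))$ to $\vt'(y)$ and to $\int J\,dV$, by \eqref{w} and \eqref{inf}. The times $t<K$ contribute at most $C_Kj(0)\le C_KS(z_0)$ to both, by \eqref{pup}. On $[K,\sigma-K]$, we replace $u$ by $w$ using Lemma \ref{wkb}, and $p$ by $J$ using \eqref{psharp}. With \eqref{three}, this gives
\[
|\vt'(y)-\Lambda'(z_0)|\le C\zeta\Lambda'(z_0)+C_KS(z_0)
\]
for large $y$. Since $z_0=y-\log n_1$ and $\Lambda''=S-\kappa\Lambda'$, Lemma \ref{elem}(iii) allows us to replace $z_0$ by $y$. This is the asserted inequality.

As $S\le C\Lambda'$, it implies $\vt'\le C\Lambda'$. It also implies $\vt'\ge\Lambda'/2-CS$. Finally, $V([2K,\sigma-K])\asymp\Lambda(z_0)$ for fixed $K$ and large $y$, so that \eqref{plow} yields $\vt'\ge S/C$. The two lower bounds together give $\vt'\ge\Lambda'/C$. \eop

\section{The Centering Constant}\label{scen}
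In the neutral case, the linear part of \eqref{u} cancels when Laplace transforms are taken at $\lambda$. As in implicit renewal theory \cite{go}, what remains is an exact identity for the nonlinear part.

\medskip\noindent{\it Proof of Lemma \ref{cen}}. Insert $\phi(u)=\mu u-\psi(u)$ into \eqref{u}. For $z>0$,
\[
\int_0^\infty e^{-zt}\psi(u(t))\,dt=\frac{\ve}{z}\Big(\frac1{\hat G(z)}-1\Big)+\Big(\mu-\frac1{\hat G(z)}\Big)\int_0^\infty e^{-zt}u(t)\,dt .
\]
At $z=\lambda$ the last term vanishes, and so
\[
\frac{\lambda}{(\mu-1)\ve}\,e^{-\lambda t}\psi(u(t))
\]
is the density of a random time $\tau$. Differentiating at $z=\lambda$, where $(1/\hat G)'=\mu\nu_1$, we find
\[
\vt(y)=1-n_1+n_1\lambda\,\ex\tau\qquad(\ve=e^{-y}).
\]
Put $X_\ve:=n_1\ve e^{\lambda\tau}$. Then
\begin{equation}
\vt(y)-n_1y=1-n_1-n_1\log n_1+n_1\,\ex\log X_\ve. \label{exact}
\end{equation}
The density of $X_\ve$ at $x=n_1\ve e^{\lambda t}$ is $n_1(\mu-1)^{-1}\psi(u(t))x^{-2}$. Here $u(t)\le\min(Cx,1)$, and $u(t)\to\Phi(x)$ for fixed $x$. In particular, $\ex\log^+X_\ve$ is bounded, and dominated convergence applies on every half-line $x\ge x_0>0$.

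If $\ex(N\log N)=\infty$, then $\Phi=0$. Hence $X_\ve\to0$ in probability, and $\ex\log X_\ve\to-\infty$.

Otherwise $\Phi(x)\sim x$ as $x\to0$. By Lemma \ref{elem}, the integral
\[
I:=\frac{n_1}{\mu-1}\int_0^\infty\psi(\Phi(x))\,\frac{\log x}{x^2}\,dx
\]
is finite if $\ex(N\log^2N)<\infty$, and equals $-\infty$ if not. We have $\ex\log X_\ve\to I$, by dominated convergence in the first case and by Fatou's lemma in the second.

It remains to evaluate $I$ when it is finite. We take Mellin transforms in \eqref{fe}, a device also used in \cite{am}. For $0<v<1$ one has $\int_0^\infty\Phi(x)x^{v-2}dx=\Gamma(v)\,\ex W^{1-v}/(1-v)$, and so
\[
\int_0^\infty\psi(\Phi(x))\,x^{v-2}dx=\Big(\mu-\frac{1}{\hat G(\lambda-\lambda v)}\Big)\frac{\Gamma(v)}{1-v}\,\ex W^{1-v}.
\]
Multiply by $n_1/(\mu-1)=1/(\lambda\mu\nu_1)$. Use $\mu\hat G(\lambda-\lambda v)=1+\lambda\nu_1v+\lambda^2\nu_2v^2/2+O(v^3)$ and $v\Gamma(v)=1-\gamma_Ev+O(v^2)$. As $v\downarrow0$, this gives
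\[
1+vI+o(v)=\Big(1+v\Big(\frac{\lambda\nu_2}{2\nu_1}-\lambda\nu_1-\gamma_E+1\Big)+O(v^2)\Big)\,\ex W^{1-v}.
\]
By monotone convergence, $(\ex W^{1-v}-1)/v\to-\ex(W\log W)$. Hence this expectation is finite, and
\[
I=\frac{\lambda\nu_2}{2\nu_1}-\lambda\nu_1-\gamma_E+1-\ex(W\log W).
\]
Substituting into \eqref{exact} and using $n_1\lambda\nu_1=1-1/\mu$, we obtain \eqref{delta}. \eop

The moment condition is the one known to govern the finiteness of $\ex(W\log W)$; see \cite{bd}.

\section{The Non-Neutral Case}\label{ssel}
{\it Proof of Theorem \ref{sel} for $\alpha<1$}. We use the theorem of Cohn and Schuh \cite{c,sch}. It provides constants $c(t)$, with $c(t+s)/c(t)\to e^{\lambda s}$ locally uniformly in $s$, such that $Z_t/c(t)$ converges almost surely to a finite limit $\tilde W$ which is positive on survival.

The function $\Psi(s):=w(\sigma+s)$, $s\le0$, does not depend on $\ve$, and $\log\Psi(s)\sim\lambda s$ as $s\to-\infty$. For a large fixed $K$, Lemma \ref{wkb} keeps $u(\sigma-K)$ in a compact subset of $(0,1-q)$. Therefore $\ve c(\sigma)$ stays in a compact subset of $(0,\infty)$. Along any sequence on which $\ve c(\sigma)\to x$, we have $u_2(\sigma+s)\to\Pi_{\tilde W}(xe^{\lambda s})$. Since $u_2(\sigma+s)\le C\Psi(s)$ for $s\le0$ and $\beta<\lambda$, dominated convergence and \eqref{mel} give
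\[
\Pi(\ve)=e^{-\beta\sigma}\int_{-\sigma}^\infty\beta e^{-\beta s}u_2(\sigma+s)\,ds\sim\Gamma(2-\alpha)\,\ex(\tilde W^\alpha)\,\ve^\alpha\big(c(\sigma)e^{-\lambda\sigma}\big)^\alpha,
\]
with $0<\ex\tilde W^\alpha<\infty$. By \eqref{w}, $\sigma(\ve)-\sigma(x\ve)\to\lambda^{-1}\log x$, so the last factor varies slowly. Lemma \ref{attr} gives (a).

Also, $\Pi(\ve)\asymp e^{-\beta\sigma}\asymp\ve^\alpha e^{-\alpha A(z_0)}$. So $m^{1/\alpha}$ can be a scale only if $A$ is bounded, that is, if $\ex(N\log N)<\infty$. In that case we may take $c(t)=n_1e^{\lambda t}$ and $\tilde W=W$, which gives (c). \eop

\noindent{\it Proof of Theorem \ref{sel} for $\alpha>1$}. Put
\[
\Xi:=\ex\chi(u(T)),\qquad \Xi_0:=\ex\chi(\ve M_T\wedge1),\qquad \tilde\Pi:=\Pi_{NM_T}(\ve)=\ex\,\Pi_N(\ve M_T).
\]
We have $u(t)\le\ve M_t\wedge1$ and $\Pi_N(x)\asymp\chi(x\wedge1)$. Moreover, $\Pi_N(x)/\chi(x)$ has a finite positive limit $c_1$ as $x\to0$. This is clear if $\ex N^2<\infty$; otherwise it follows from the Poisson approximation bound $|\Pi_N(x)-\chi(x)|\le\mu x^2$.

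Since $\mu\hat G(\beta)<1$, the number $c_2:=\hat G(\beta)/(1-\mu\hat G(\beta))$ is positive. Taking Laplace transforms in \eqref{u2}, we get
\[
\hat G(\beta)\,\Xi\le\Pi=c_2\Xi-c_2\,\ex\big[(\mu-\phi'(u(T)))\,u_2(T)\big].
\]
Splitting the expectation according to whether $\ve M_T\le x$, we obtain
\begin{equation}
0\le c_2\Xi-\Pi\le c_2(\mu-\phi'(x))\,\Pi+C(\ve/x)^\alpha\qquad(0<x<1). \label{xi}
\end{equation}
Integrating \eqref{u2} over a bounded range only gives, for every $t$,
\begin{equation}
\ex\big(u_2(T);T\le t\big)\le c_2\,\ex\big(\chi(u(T));T\le t\big). \label{trunc}
\end{equation}
By Lemma \ref{attr}, (b) follows once we show that $\Pi/\tilde\Pi$ has a finite positive limit whenever one of the two functions varies regularly.

Suppose first that $\ex(N\log N)=\infty$. Let $\Upsilon$ be one of $\Pi$ and $\tilde\Pi$, and suppose that it varies regularly with index $\gamma$. Considering small values of $T$, we see that $\chi(\ve)\le C\Upsilon(\ve)$. Hence $\gamma\le1$, since otherwise $\eta(u)=\int_0^u\chi(x)x^{-2}dx$ would decay like a power of $u$, contrary to Lemma \ref{elem}(ii). Fix $\gamma'\in(1,\alpha)$. Potter's bounds \cite[Theorem 1.5.6]{bgt} give
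\[
\chi(\ve M_t\wedge1)\le C_{\gamma'}e^{\gamma'\lambda t}\,\Upsilon(\ve),
\]
and $\ex e^{\gamma'\lambda T}<\infty$. For fixed $t$ we have $u(t)\sim\ve M_t$. By dominated convergence, $\Xi_0=O(\Upsilon)$, $\Xi=\Xi_0+o(\Upsilon)$ and $\tilde\Pi=c_1\Xi_0+o(\Upsilon)$. As $\ve^\alpha=o(\Upsilon)$, \eqref{xi} gives $\Pi=c_2\Xi_0+o(\Upsilon)$. So $\Pi/\tilde\Pi\to c_2/c_1$. Note that $m^{1/\alpha}$ is not a scale in this case.

Suppose next that $\ex(N\log N)<\infty$, so that $A$ is bounded. By \eqref{w} and Lemma \ref{wkb}, we have $e^{-\beta\sigma}\asymp\ve^\alpha$ and $u(t)\asymp\ve M_t$ on $[0,\sigma]$. The ratio $u(t)/(\ve M_t)$ is uniformly close to 1 on $[0,\sigma-K]$ if $K$ is large and $\ve$ is small. In particular,
\begin{equation}
\Pi\asymp\Xi\asymp\Xi_0\asymp\ve^\alpha\int_\ve^1\frac{\chi(x)}{x^{\alpha+1}}\,dx. \label{ord}
\end{equation}
Since $\chi(x)\asymp\ex\min(N^2x^2,1)$, the integral stays bounded iff $\alpha<2$ and $\ex N^\alpha<\infty$.

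If it is unbounded, the event $T>\sigma-K$ has probability $o(\Xi_0)$. Hence $\Xi\sim\Xi_0$ and $\tilde\Pi\sim c_1\Xi_0$, and \eqref{xi} again gives $\Pi/\tilde\Pi\to c_2/c_1$.

If it is bounded, then \eqref{trunc} shows that small values of $x$ contribute uniformly little to the integral in \eqref{px}. So
\[
\Pi(\ve)\sim\Gamma(2-\alpha)\,\ex(W^\alpha)(n_1\ve)^\alpha,\qquad \tilde\Pi(\ve)\sim\Gamma(2-\alpha)\,\ex(N^\alpha)(n_1\ve)^\alpha,
\]
the second relation by dominated convergence and \eqref{mel}. This completes (b). Together with \eqref{ord} and Lemma \ref{attr}, it also proves (c). \eop

\section{Discussion}
For cells which leave a bounded number of offspring, the conclusions are simple. A stable limit exists for all growth rates $\beta$ and $\lambda$, and its index is $\min(\beta/\lambda,2)$. In the neutral case the life-time distribution enters through the two numbers $n_1$ and $\delta$, and both are now determined. The only term in \eqref{delta} which is not elementary satisfies, by Jensen's inequality and \eqref{fe},
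\[
0\le\ex(W\log W)\le\log\ex W^2=\log\frac{f''(1)\,\hat G(2\lambda)}{1-\mu\hat G(2\lambda)}.
\]
For a linear birth and death process, $W$ is exponential on survival, and \eqref{delta} reduces to $\delta=\log(1-q)$. This agrees with the explicit generating function in \cite{ka}. It vanishes for the Lea-Coulson model and is negative as soon as cells can die.

For heavy-tailed offspring laws the neutral case is delicate, and the relevant threshold is not the $X\log X$ condition. The scale $n_1m$ survives precisely as long as $\ex(N;N>x)=o(1/\log x)$. At that boundary the factor $n_1$ may change, or the limit law may be lost altogether, as in Examples 2 and 1.

Two restrictions of \cite{a} remain. We have not treated lattice life-times, for which the centering of Theorem \ref{main}(c) can fail even with binary division \cite[Proposition 1]{a}. We have also worked with the distribution \eqref{ld}, in which the limit of small mutation rates has already been taken. The simultaneous limit in the underlying two-type process is not addressed here.

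\section{Appendix}
{\it Proof of Lemma \ref{wkb}}. We first show that $w$ solves the homogeneous form of \eqref{u} up to a summable error. For $t\le\sigma$ write $\ell_t:=\ell(w(t))$, a decreasing function of $t$. Define a measure on $(0,\infty)$ by
\[
Q_t(dr):=\frac{\phi(w(t-r))}{w(t)}\,dG(r)=h(w(t-r))\exp\Big(-\int_{t-r}^t\ell_s\,ds\Big)dG(r).
\]
Then $Q_t(dr)\le\mu e^{-\ell_*r}dG(r)$. By the definition of $\ell$, the measure $h(w(t))e^{-\ell_tr}dG(r)$ has total mass 1. Also, $0\le h(w(t-r))-h(w(t))\le C(\ell_{t-r}-\ell_t)$. Comparing the two measures, we get
\begin{equation}
\big|\|Q_t\|-1\big|\le C\int_0^\infty(1+r)e^{-\ell_*r}(\ell_{t-r}-\ell_t)\,dG(r). \label{res}
\end{equation}

Choose $d>0$ with $\mu G(d)\le1/2$, and put
\[
E(t):=(\mu+1/n_1)e^{-\ell_*t}+\big|\|Q_t\|-1\big| .
\]
Cut an interval $(t_0,t_1]\subset[0,\sigma]$ into consecutive half-open blocks of length $d$, the last one possibly shorter. Let $E_i$ be the supremum of $E$ over the $i$-th block. By monotonicity, the suprema of $\ell_{t-r}-\ell_t$ over the blocks add up to at most $(r/d+2)(\lambda-\ell_{t_1})$. Hence \eqref{res} gives
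\begin{equation}
\sum_iE_i\le C\big(e^{-\ell_*t_0}+\lambda-\ell_{t_1}\big). \label{sum}
\end{equation}

Let $\Delta:=|u/w-1|$. Since $\phi$ is increasing and concave with $\phi(0)=0$, the ratio $\phi(u)/\phi(w)$ lies between $1$ and $u/w$. Dividing \eqref{u} by $w(t)$, we therefore obtain
\begin{equation}
\Delta(t)\le\int_{(0,t]}\Delta(t-r)\,Q_t(dr)+E(t). \label{rec}
\end{equation}
Take $t_0=0$ and $t_1=\sigma$. Let $D_i$ be the supremum of $\Delta$ from time 0 to the end of the $i$-th block. It is finite, and $D_0=|1/n_1-1|$. We have $Q_t((0,d])\le1/2$, and $\|Q_t\|\le1+E_i$ on the $i$-th block. So \eqref{rec} gives
\[
D_i\le\tfrac12D_i+\big(\tfrac12+E_i\big)D_{i-1}+E_i,\quad\text{that is,}\quad 1+D_i\le(1+2E_i)(1+D_{i-1}).
\]
By \eqref{sum}, $\Delta\le C$ on $[0,\sigma]$. This is the upper bound $u\le Cw$.

Now repeat the argument with $t_0=K$ and $t_1=\sigma-K$, taking all suprema from time $K/2$ onwards. The part $r>t-K/2$ of the integral in \eqref{rec} is at most $Ce^{-\ell_*(t-K/2)}$, and we add it to $E(t)$. Since $w(\sigma-K)\le u_*e^{-\ell_*K}$, the result is
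\[
1+\sup_{[K,\sigma-K]}\Delta\le\Big(1+\sup_{[K/2,K]}\Delta\Big)\exp\Big(C\big(e^{-\ell_*K/2}+\lambda-\ell(u_*e^{-\ell_*K})\big)\Big).
\]
The exponential tends to 1 as $K\to\infty$. For fixed $K$, the variables $Z_t$, $t\le K$, are dominated by the integrable number of cells born up to time $K$. Hence $u(t)/\ve\to M_t$, and so
\begin{equation}
u(t)/w(t)\to e^{-\lambda t}M_t/n_1\qquad(\ve\to0), \label{loc}
\end{equation}
uniformly on $[0,K]$. As $e^{-\lambda t}M_t\to n_1$, the second assertion of the lemma follows.

It remains to bound $u/w$ from below. Fix $K$ such that $u\ge w/2$ on $[K,\sigma-K]$ for small $\ve$. On $[0,K]$ use \eqref{loc}. For $[\sigma-K,\sigma]$, choose $0<r_1<r_2$ with $G(r_2)>G(r_1)$. By \eqref{u},
\[
u(t)\ge\big(G(r_2)-G(r_1)\big)\,\phi\Big(\inf_{[t-r_2,\,t-r_1]}u\Big).
\]
On $[\sigma-K-r_2,\sigma-K]$, the function $u$ is bounded below by a positive constant. Applying the last inequality $\lceil K/r_1\rceil$ times extends such a bound up to $\sigma$. \eop

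\end{document}
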